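\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\op}{\mathrm{op}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]
\begin{document}

\begin{center}
\Large SHARP MOMENT AND BANDWIDTH CONDITIONS\\
FOR THE GENERALIZED PORTMANTEAU\\ TEST OF INDEPENDENCE
\end{center}
\centerline{Claude. Autonomous unpublished manuscript}
\bigskip

\noindent We find the moment and bandwidth conditions under which the
portmanteau statistic of Shao (2009, {\it Econometric Theory} 25, 195--210)
for two possibly long memory series is asymptotically standard normal. If the
innovations have moments of orders $2\le p\le q\le4$, the sharp condition on
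the bandwidth is $B_n^{2/q-1/2}=O(n^{1-2/p})$. In particular, moments of order
$8/3$ suffice for every diverging bandwidth up to $n/2$, and $8/3$ cannot be
lowered. The innovations may be nonlinear and the spectral densities may be
estimated. For iid innovations, a modified statistic is valid at all these
bandwidths under finite variance alone. We also prove Shao's conjecture on the
rate of divergence under fixed alternatives.

\section{Introduction}

A standard way to test whether two stationary series are independent is to
prewhiten them separately and add up the squared cross-correlations of the
residuals. Let
\begin{equation}\label{model}
X_{1t}=\sum_{j=0}^\infty a_{1j}u_{t-j},\qquad
X_{2t}=\sum_{j=0}^\infty a_{2j}v_{t-j},
\end{equation}
where $\{u_t\}$ and $\{v_t\}$ are white noises, and suppose that both series
are observed at $t=1,\dots,n$. Haugh (1976) used a fixed number of lags. Hong
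(1996) weighted the lags by a kernel with bandwidth $B_n\to\infty$,
$B_n=o(n)$, and obtained a normal limit for short memory series whose
innovations are independent and identically distributed (iid) with four
moments; see also Bouhaddioui and Roy (2006) and Eichler (2007). Building on
Chen and Deo (2004), Shao (2009) prewhitened in the frequency domain and so
covered long memory and anti-persistence. His theorems require iid innovations
with four moments, $\log^2n=o(B_n)$ and $B_n=o(n/\log^2n)$. He asked whether
nonlinear innovations could be allowed, left the behavior under alternatives
open, and conjectured that the standardized statistic diverges at the rate
$n/\sqrt{B_n}$ under fixed alternatives.

The later results with dependent innovations that we know of use higher
moments and $B_n=o(n)$. For the autocorrelations of one series, Shao (2011) and
Xiao and Wu (2011) assume eight moments. Andriollo (2026) treats
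cross-correlations under the weaker null hypothesis of weak exogeneity, with
constant conditional second and fourth moments for one series and more than
eight moments for the other. In a different problem, Heiny et al.\ (2026) find
a transition at the third moment for the sum of squared entries of a large
sample correlation matrix of iid data.

In this article we determine how the admissible bandwidths of Shao's statistic
depend on the moments of the innovations. Both logarithmic restrictions are
unnecessary, and so is $B_n=o(n)$. Four moments can be reduced to $8/3$, and
the iid assumption can be replaced by near-epoch dependence, which admits
GARCH innovations with infinite fourth moment. One might hope that finite
variance is enough. We show that it is not, and that for iid innovations it
becomes enough once the diagonal terms are deleted from the statistic. We also
prove the conjecture on fixed alternatives.

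Our method is to condition on one series and regard the statistic as a
quadratic form in the other. Several ingredients are known: the Fourier
transform approximation of Robinson (1995), $m$-dependent approximation of
quadratic forms [Liu and Wu (2010)], and the normal approximation of quadratic
forms in independent variables [Rotar' (1973), de Jong (1987)]. The step below
four moments rests on the inequality in Lemma~\ref{ineq}(iii), applied once to
each series; compare the variance inequalities of Yaskov (2015), which assume
four moments.

The following notation is used throughout. Indices of vectors and matrices are
read modulo $n$, with lags $h$ and frequencies $j$ represented in
$(-n/2,n/2]$. For $a\in\R^n$, let $|a|$ be the Euclidean norm,
$(S^ha)_t=a_{t-h}$, and $\tilde a_j=n^{-1/2}\sum_{t=1}^na_te^{it\lambda_j}$,
where $\lambda_j=2\pi j/n$. In vector expressions a sequence $\{z_t\}$ stands
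for $(z_1,\dots,z_n)^\top$. The Frobenius and operator norms are $|M|_F$ and
$|M|_{\op}$, and $\|\cdot\|_p$ is the $L^p$ norm of a random variable. The
letters $C,c$ denote positive constants that do not depend on $n$.

Section~\ref{null} contains the results under the null hypothesis and
Section~\ref{power} those under alternatives. All proofs are in the Appendix.

\section{The Test Statistics and Their Limiting Null Distributions}\label{null}

Let $\varepsilon=\{\varepsilon_t\}$ be an iid sequence in any measurable space.
For a mean zero sequence
$z_t=F(\dots,\varepsilon_{t-1},\varepsilon_t,\varepsilon_{t+1},\dots)$, put
\[
z_t^{(m)}=\E(z_t\mid\varepsilon_{t-m},\dots,\varepsilon_{t+m}),\qquad
N_p(z)=\|z_0\|_p+\sum_{m=1}^\infty\|z_0-z_0^{(m)}\|_p .
\]
Let $\cC_p(\varepsilon)$ be the space of such sequences with $N_p(z)<\infty$.

\begin{assumption}\label{innov}
Each of $\{u_t\}$ and $\{v_t\}$ is serially uncorrelated with mean zero and
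variance one. For some $2\le p\le q\le4$ and iid sequences
$\varepsilon,\varepsilon'$, we have $u\in\cC_p(\varepsilon)$ and
$v\in\cC_q(\varepsilon')$.
\end{assumption}

The order $p\le q$ is only a labeling of the series. The dependence condition
is a two-sided form of the $L^p$-$m$-approximability of H\"ormann and Kokoszka
(2010). For iid innovations it says only that
$\E|u_0|^p+\E|v_0|^q<\infty$. For a GARCH(1,1) sequence
$u_t=\sigma_t\varepsilon_t$,
$\sigma_t^2=\omega+\alpha u_{t-1}^2+\beta\sigma_{t-1}^2$, the terms of $N_p(u)$
decay geometrically if $\E|\varepsilon_0|^p<\infty$ and
$\E(\alpha\varepsilon_0^2+\beta)^{p/2}<1$.

Write $A_k(\lambda)=\sum_ja_{kj}e^{ij\lambda}$, so that $X_k$ has spectral
density $f_k=|A_k|^2/(2\pi)$. The prewhitened vectors $x,y\in\R^n$ are defined
by $\tilde x_0=\tilde y_0=0$ and
\begin{equation}\label{white}
\tilde x_j=\frac{\tilde X_{1j}}{\sqrt{2\pi f_1(\lambda_j)}},\qquad
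\tilde y_j=\frac{\tilde X_{2j}}{\sqrt{2\pi f_2(\lambda_j)}},\qquad j\ne0.
\end{equation}
For an even kernel $K$ with $K(0)=1$, let
$W(\lambda)=(2\pi)^{-1}\sum_{|l|<n}K(l/B_n)e^{-il\lambda}$ and
$\hat f_{xy}(\lambda)=2\pi n^{-1}\sum_jW(\lambda-\lambda_j)\tilde x_j
\overline{\tilde y_j}$. Shao's statistic is
\begin{equation}\label{Tn}
T_n=\frac{n\sum_l|\hat f_{xy}(\lambda_l)|^2}
{\sum_l\hat f_{xx}(\lambda_l)\sum_l\hat f_{yy}(\lambda_l)}
=\sum_hw_h\frac{\langle x,S^hy\rangle^2}{|x|^2|y|^2}.
\end{equation}
The second form follows from Parseval's identity, with
$w_h=\{\sum_{|l|<n,\ l\equiv h}K(l/B_n)\}^2$. We standardize it by
\[
s_n=\sum_hw_h,\qquad d_n=\sum_hw_h^2,\qquad
Z_n=\frac{nT_n-s_n}{\sqrt{2d_n}} .
\]

\begin{assumption}\label{weights}
$B_n\to\infty$, $0\le w_h=w_{-h}\le C$, $s_n\le CB_n$ and $d_n\ge cB_n$.
\end{assumption}

Thus $s_n$ and $d_n$ have exact order $B_n$, and $B_n=O(n)$. Let
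$s(K)=\int K^2$ and $d(K)=\int K^4>0$. If $K$ is bounded, continuous almost
everywhere and supported on $[-1,1]$, the assumption holds for {\it every}
sequence $B_n\to\infty$ with $B_n\le n/2$. If $K$ also has bounded variation,
as the usual kernels do, then $s_n=B_ns(K)+O(1)$ and $d_n=B_nd(K)+O(1)$. In
that case $Z_n$ may be replaced below by Shao's
$\{nT_n-B_ns(K)\}/\sqrt{2B_nd(K)}$. When $B_n=o(n)$, the assumption also covers
continuous kernels with $|K(t)|\le C(1+|t|)^{-b}$, $b>1/2$, such as the Daniell
and quadratic spectral kernels.

\begin{assumption}\label{memory}
For $k=1,2$, $A_k$ is differentiable off $2\pi\Z$, and for some
$d_{k0}\in(-1/2,1/2)$,
\[
c\lambda^{-d_{k0}}\le|A_k(\lambda)|\le C\lambda^{-d_{k0}},\qquad
|A_k'(\lambda)|\le C\lambda^{-d_{k0}-1},\qquad 0<\lambda\le\pi .
\]
\end{assumption}

This is implied by Assumption 2.4 of Shao (2009).

\begin{theorem}\label{main}
Let $\{u_t\}$ be independent of $\{v_t\}$ and let
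Assumptions~\ref{innov}--\ref{memory} hold. If
\begin{equation}\label{MB}
B_n^{2/q-1/2}=O(n^{1-2/p}),
\end{equation}
then $Z_n\to_DN(0,1)$.
\end{theorem}

Condition (\ref{MB}) cannot be weakened, even for iid data.

\begin{theorem}\label{sharp}
Let $2\le p\le q\le4$, let Assumption~\ref{weights} hold, and suppose that
\begin{equation}\label{nonflat}
\liminf_{n\to\infty}\,(d_n-s_n^2/n)/B_n>0 .
\end{equation}
If (\ref{MB}) fails, there are mutually independent, symmetric iid sequences
$\{u_t\}$ and $\{v_t\}$ with unit variances and
$\E|u_0|^p+\E|v_0|^q<\infty$ such that, for $X_{1t}=u_t$ and $X_{2t}=v_t$, the
sequence $Z_n$ is not tight.
\end{theorem}

Condition (\ref{nonflat}) only excludes weights that are nearly equal at all
$n$ lags. It is automatic if $B_n=o(n)$. For the compactly supported kernels
above it holds for all $B_n\le n/2$, unless $K^2$ is almost everywhere constant
on $[-1,1]$.

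\begin{remark}
The two theorems give the following picture.
\begin{enumerate}
\item All bandwidths are admissible if and only if $1/p+1/q\le3/4$. Examples
are $p=q=8/3$ and $(p,q)=(2,4)$.
\item If $p=q<8/3$, the admissible bandwidths are exactly those with
$B_n=O(n^{(2p-4)/(4-p)})$.
\item If $p=2$ and $q<4$, no diverging bandwidth works for the whole class.
\end{enumerate}
Informally, the largest $u_t^2$ can be nearly $n^{2/p}$, and the largest
$v_s^2$ within $B_n$ lags of it nearly $B_n^{2/q}$. This one pair adds about
$n^{2/p-1}B_n^{2/q}$ to $nT_n$, and (\ref{MB}) compares that amount with
$\sqrt{B_n}$.
\end{remark}

\subsection{Feasible Test Statistics}

Let $\hat T_n$ and $\hat Z_n$ be obtained by substituting estimates $\hat f_k$
for $f_k$ in (\ref{white}). They are unchanged if $\hat f_k$ is multiplied by a
constant, so the next assumption need only hold after such a rescaling.

\begin{assumption}\label{est}
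For $k=1,2$, $\hat f_k$ is positive, even, and computed from $X_k$ alone. For a
deterministic sequence $0\le\nu_n=o(n^{-1/4})$,
\[
\max_{0<j\le n/2}
\frac{\big|\{f_k(\lambda_j)/\hat f_k(\lambda_j)\}^{1/2}-1\big|}{\nu_n+j^{-1/2}}
=O_p(1).
\]
\end{assumption}

\begin{theorem}\label{feasible}
In addition to the conditions of Theorem~\ref{main}, let Assumption~\ref{est}
hold with
\begin{equation}\label{nu}
\nu_n=O(n^{1/2-2/p}),
\end{equation}
which is automatic if $p\ge8/3$. Then $\hat Z_n\to_DN(0,1)$.
\end{theorem}

The theorem covers both feasible statistics of Shao (2009). As in that paper,
the convergence rates of the parameter estimates are hypotheses.

\begin{remark}[Parametric fits]\label{par}
Let $\hat f_k=f_k(\cdot\,;\hat\theta_k)$ with
$|\hat\theta_k-\theta_{k0}|=O_p(n^{-1/2})$, and suppose that
$|\nabla_\theta\log f_k(\lambda;\theta)|\le C|\lambda|^{-1/2}$ near
$\theta_{k0}$. By the mean value theorem,
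$\max_jj^{1/2}|\log(\hat f_k/f_k)(\lambda_j)|=O_p(1)$. Hence
Assumption~\ref{est} holds with $\nu_n=0$, and Shao's Theorem 2.2 extends to
the whole region (\ref{MB}). If the gradient is $O(|\lambda|^{-\delta})$ for
every $\delta>0$ and $p\ge8/3$, any rate $n^{-a}$ with $a>1/4$ suffices: take
$\nu_n=n^{\delta-a}$ with $\delta$ small.
\end{remark}

\begin{remark}[Fractional autoregressions]\label{far}
Suppose that
$f_k(\lambda)\propto|1-e^{i\lambda}|^{-2d_{k0}}
|\sum_l\varphi_{kl}e^{il\lambda}|^{-2}$, where the series converges absolutely
and has no real zero. Fit a fractional autoregression of order $m_k$, as in
Bhansali et al.\ (2006), with Euclidean parameter error $O_p(\sqrt{m_k/n})$. By
the Cauchy--Schwarz inequality, Assumption~\ref{est} holds with
\[
\nu_n=\max_{k=1,2}\Big\{\frac{m_k+\sqrt{m_k}\log n}{\sqrt n}
+\sum_{l>m_k}|\varphi_{kl}|\Big\},
\]
provided that $m_k=o(n^{1/4})$ and the tail sum is $o(n^{-1/4})$. Both
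requirements follow from the conditions of Shao's Theorem 2.3. Unlike those
conditions, they do not involve $B_n$.
\end{remark}

\subsection{A Modified Test Statistic}

The failure in Theorem~\ref{sharp} is caused by the terms $u_t^2v_{t-h}^2$.
Deleting diagonal terms is a familiar device in high-dimensional testing [Chen
and Qin (2010)]. To use it here we estimate the innovations themselves, which
requires the phase of $A_k$ as well as its modulus. A fitted invertible FARIMA
model, for example, supplies both. Let
$\hat A_k(-\lambda)=\overline{\hat A_k(\lambda)}$ be computed from $X_k$ alone,
replace (\ref{white}) by $\tilde x_j=\tilde X_{1j}/\hat A_1(\lambda_j)$ and
$\tilde y_j=\tilde X_{2j}/\hat A_2(\lambda_j)$, and put
\[
T_n^\flat=\frac1{|x|^2|y|^2}\sum_hw_h
\Big\{\langle x,S^hy\rangle^2-\sum_{t=1}^nx_t^2y_{t-h}^2\Big\}.
\]

\begin{assumption}\label{phase}
The bound in Assumption~\ref{est} holds for $k=1,2$, with $A_k/\hat A_k$ in
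place of $(f_k/\hat f_k)^{1/2}$ and some $\nu_n=o(n^{-1/4})$.
\end{assumption}

\begin{theorem}\label{modified}
Let $\{u_t\}$ and $\{v_t\}$ be mutually independent iid sequences with mean
zero and variance one. Under Assumptions~\ref{weights}, \ref{memory} and
\ref{phase}, $nT_n^\flat/\sqrt{2d_n}\to_DN(0,1)$.
\end{theorem}

\section{Asymptotic Power}\label{power}

In this section we assume that $B_n=o(n)$ and that $w_h\to1$ for each fixed
$h$. The latter holds for the kernels above if they are continuous at zero. For
jointly stationary white noises $u,v$ of unit variance, let
\[
\Gamma(u,v)=\sum_{h\in\Z}\{\E(u_tv_{t-h})\}^2 .
\]
This is the average over frequencies of the squared coherency of $X_1$ and
$X_2$. It is positive exactly when the two series are correlated at some lag.

\begin{theorem}\label{fixed}
Let $\{(u_t,v_t)\}$ be stationary and ergodic, and let
Assumptions~\ref{innov}--\ref{est} hold with $p=q=2$.
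\begin{enumerate}
\item[(i)] $\hat T_n=O_p(1)$, and $P\{\hat T_n>\Gamma(u,v)-\eta\}\to1$ for every
$\eta>0$.
\item[(ii)] If $u,v\in\cC_2(\varepsilon)$ for a common $\varepsilon$, then
$n^{-1}\sqrt{2d_n}\,\hat Z_n\to_p\Gamma(u,v)$.
\end{enumerate}
Under Assumption~\ref{phase} in place of Assumption~\ref{est}, the same holds
with $T_n^\flat$ and $nT_n^\flat/\sqrt{2d_n}$ in place of $\hat T_n$ and
$\hat Z_n$.
\end{theorem}

By (i), if $\Gamma(u,v)>0$ then $\hat Z_n\to_p+\infty$ at the exact rate
$n/\sqrt{B_n}$. Taking $\hat f_k=f_k$ or the estimates in Remarks~\ref{par} and
\ref{far} proves Shao's conjecture for all three of his statistics. Part (ii)
is the long memory, finite variance counterpart of Theorem 4 of Hong (1996).
The next result shows that correlations of order $B_n^{1/4}n^{-1/2}$ are
detected.

\begin{theorem}\label{local}
Let the conditions of Theorem~\ref{main} hold with $v$ independent of
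$\varepsilon$, and let $\zeta\in\cC_2(\varepsilon)$ be a white noise of unit
variance. In (\ref{model}), replace $v_t$ by $v_t+\kappa_n\zeta_t$, where
$\kappa_n=(2d_n)^{1/4}n^{-1/2}$. Then $Z_n\to_DN(\Gamma(u,\zeta),1)$.
\end{theorem}

We have proved Theorem~\ref{local} only for known spectral densities. Also, our
sharpness result concerns moments and bandwidths; we do not claim that the
dependence condition in Assumption~\ref{innov} is the weakest possible.

\bigskip
\centerline{REFERENCES}
\begin{list}{}{\leftmargin2em\itemindent-2em\itemsep0pt}
\item Andriollo, A. (2026) Causality versus serial correlation: an asymmetric
portmanteau test. arXiv:2606.07715.
\item von Bahr, B. \& C.-G. Esseen (1965) Inequalities for the $r$th absolute
moment of a sum of random variables, $1\le r\le2$. {\it Annals of Mathematical
Statistics} 36, 299--303.
\item Bhansali, R. J., L. Giraitis \& P. S. Kokoszka (2006) Estimation of the
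memory parameter by fitting fractionally differenced autoregressive models.
{\it Journal of Multivariate Analysis} 97, 2101--2130.
\item Bouhaddioui, C. \& R. Roy (2006) A generalized portmanteau test for
independence of two infinite-order vector autoregressive series. {\it Journal
of Time Series Analysis} 27, 505--544.
\item Chen, S. X. \& Y.-L. Qin (2010) A two-sample test for high-dimensional
data with applications to gene-set testing. {\it Annals of Statistics} 38,
808--835.
\item Chen, W. \& R. S. Deo (2004) A generalized portmanteau goodness-of-fit
test for time series models. {\it Econometric Theory} 20, 382--416.
\item Eichler, M. (2007) A frequency-domain based test for non-correlation
between stationary time series. {\it Metrika} 65, 133--157.
\item Haugh, L. D. (1976) Checking the independence of two
covariance-stationary time series: a univariate residual cross-correlation
approach. {\it Journal of the American Statistical Association} 71, 378--385.
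\item Heiny, J., X. Hu \& F. Seo (2026) Non-Gaussian fluctuations for traces of
squared sample correlation matrices in high dimensions. arXiv:2608.05871.
\item Hong, Y. (1996) Testing for independence between two covariance
stationary time series. {\it Biometrika} 83, 615--625.
\item H\"ormann, S. \& P. Kokoszka (2010) Weakly dependent functional data.
{\it Annals of Statistics} 38, 1845--1884.
\item de Jong, P. (1987) A central limit theorem for generalized quadratic
forms. {\it Probability Theory and Related Fields} 75, 261--277.
\item Ledoux, M. \& M. Talagrand (1991) {\it Probability in Banach Spaces}.
Springer.
\item Liu, W. \& W. B. Wu (2010) Asymptotics of spectral density estimates.
{\it Econometric Theory} 26, 1218--1245.
\item Robinson, P. M. (1995) Gaussian semiparametric estimation of long range
dependence. {\it Annals of Statistics} 23, 1630--1661.
\item Rotar', V. I. (1973) Some limit theorems for polynomials of second
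degree. {\it Theory of Probability and Its Applications} 18, 499--507.
\item Shao, X. (2009) A generalized portmanteau test for independence between
two stationary time series. {\it Econometric Theory} 25, 195--210.
arXiv:0810.2276.
\item Shao, X. (2011) Testing for white noise under unknown dependence and its
applications to diagnostic checking for time series models. {\it Econometric
Theory} 27, 312--343.
\item Xiao, H. \& W. B. Wu (2011) Asymptotic inference of autocovariances of
stationary processes. arXiv:1105.3423.
\item Yaskov, P. (2015) Variance inequalities for quadratic forms with
applications. arXiv:1511.02723.
\end{list}

\section{Appendix}

We begin with some identities. For $a,b\in\R^n$ let
\[
c_{a,b}(h)=\frac{\langle a,S^hb\rangle}{\sqrt n},\qquad
M(a,b)=\frac1n\sum_hw_h(S^ha)(S^hb)^\top,\qquad M(a)=M(a,a).
\]
For functions of the lag, write $\langle g,g'\rangle_w=\sum_hw_hg(h)g'(h)$ and
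$|g|_w^2=\langle g,g\rangle_w$. For any matrix let
$M^\circ=M-n^{-1}(\tr M)I$. Then $|M^\circ|_F\le|M|_F$, and
$|M^\circ|_\op\le|M|_\op$ if $M$ is nonnegative definite. Define
\[
Q(a,b)=a^\top M(b)^\circ a=|c_{a,b}|_w^2-s_nn^{-2}|a|^2|b|^2 .
\]
We have $Q(a,b)=Q(b,a)$, and $Q(\Phi a,b)=Q(a,\Phi^\top b)$ for every orthogonal
circulant matrix $\Phi$. By (\ref{Tn}),
\begin{equation}\label{TQ}
nT_n-s_n=\frac{n^2}{|x|^2|y|^2}\,Q(x,y),
\end{equation}
and likewise for $\hat T_n$.

The norms $[a]_\alpha=(n^{-1}\sum_j|\tilde a_j|^\alpha)^{1/\alpha}$ are
invariant under orthogonal circulants. Let
$\Lambda(j)=\sum_hw_he^{ih\lambda_j}$ and
$\pi_{jk}=|\Lambda(j-k)|^2/(n^2d_n)$. Since $\sum_j|\Lambda(j)|^2=nd_n$, every
row and column of $(\pi_{jk})$ sums to $1/n$. From
$c_{a,b}(h)=n^{-1/2}\sum_j\tilde a_j\overline{\tilde b_j}e^{-ih\lambda_j}$ and
the Cauchy--Schwarz inequality,
\begin{align}
\sum_hc_{a,b}(h)^2&=\sum_j|\tilde a_j\tilde b_j|^2\le n[a]_4^2[b]_4^2,
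\label{pars}\\
|M(a,b)|_F^2&=d_n\sum_{j,k}\pi_{jk}|\tilde a_j|^2|\tilde b_k|^2
\le d_n[a]_4^2[b]_4^2.\label{frob}
\end{align}

Next we decompose the prewhitened vectors, computed with $\hat f_k$. Let
$\Phi_k$ be the real orthogonal circulant that multiplies the $j$th Fourier
coefficient by $A_k(\lambda_j)/|A_k(\lambda_j)|$ for $j\ne0$, and by one for
$j=0$. Put
\[
x^0=\Phi_1u,\qquad y^0=\Phi_2v,\qquad\xi=x-x^0,\qquad\xi'=y-y^0 .
\]
Both $x^0$ and $y^0$ have covariance matrix $I$. With
$\mu_j=\{f_1(\lambda_j)/\hat f_1(\lambda_j)\}^{1/2}$, we have
$|\tilde\xi_0|=|\tilde u_0|$ and
\[
|\tilde\xi_j|\le|\mu_j-1|\,\Big|\frac{\tilde X_{1j}}{A_1(\lambda_j)}\Big|
+\Big|\frac{\tilde X_{1j}}{A_1(\lambda_j)}-\tilde u_j\Big|,\qquad j\ne0 .
\]
Let $\epsilon_j=\nu_n+(1+|j|)^{-1/2}$. For large $C$, the bound
$|\mu_j-1|\le C\epsilon_j$ holds for all $j\ne0$ outside an event that has
arbitrarily small probability and is determined by $X_1$. Redefine $x=x^0$ on
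that event, and treat $y$ in the same way. By Lemma~\ref{bartlett}, we may
therefore assume in all the proofs that
\begin{equation}\label{rem1}
\|\tilde\xi_j\|_2+\|\tilde\xi'_j\|_2\le C\epsilon_j,\qquad\text{where}\quad
\sum_j\epsilon_j^2=o(\sqrt n),\quad\sum_j\epsilon_j^4=O(1).
\end{equation}
It follows that, for $\xi$ and equally for $\xi'$,
\begin{equation}\label{rem2}
\E|\xi|^2=o(\sqrt n),\qquad[\xi]_4\le n^{-1/4}|\xi|=o_p(1),\qquad
[\xi]_{4/3}=O_p(\nu_n+n^{-1/2}).
\end{equation}
The ergodic theorem now gives $|x|^2/n\to_p1$ and $|y|^2/n\to_p1$. Under the
null hypothesis we may take $\varepsilon$ and $\varepsilon'$ independent,
because only the joint law of $u$ and $v$ matters.

Finally, for a random $n\times n$ matrix and $1\le r\le2$, let
\[
\beta_r(M)=\max_l\Big(\E\sum_{s=1}^n|M_{s,s+l}|^r\Big)^{1/r}.
\]
Suppose that the matrices $M_n$ are measurable with respect to a $\sigma$-field
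$\mathcal G$ independent of $\varepsilon$. We call them {\it $r$-tight} if, for
every $\eta>0$, there are $E_n\in\mathcal G$ with $P(E_n)\ge1-\eta$ and
$\sup_n\beta_r(M_n\mathbf 1_{E_n})<\infty$.

\begin{proof}[Proof of Theorems~\ref{main} and \ref{feasible}]
The first theorem is the case $\hat f_k=f_k$, $\nu_n=0$ of the second. We may
assume $p\le8/3$. Indeed, if $p>8/3$, replacing $p$ by $8/3$ preserves
(\ref{MB}) and (\ref{nu}), because $B_n=O(n)$ and $\nu_n=o(n^{-1/4})$.

Let $\Phi=\Phi_1^\top\Phi_2$ and $M_n=M(\Phi v)^\circ/\sqrt{d_n}$. By
Lemma~\ref{replace},
\[
Q(x,y)/\sqrt{d_n}=u^\top M_nu+o_p(1).
\]
By Lemma~\ref{matrix}, $|M_n|_\op\to_p0$, $|M_n|_F\to_p1$ and, as $p\le q$,
\[
\beta_{p/2}(M_n)\le Cn^{2/p-1}B_n^{2/q-1/2}=O(1).
\]
Lemma~\ref{clt}(ii) gives $u^\top M_nu\to_DN(0,2)$, and (\ref{TQ}) finishes the
proof.
\end{proof}

\begin{lemma}\label{replace}
If $u$ and $v$ are independent and Assumptions~\ref{innov}--\ref{est} and
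(\ref{nu}) hold, then $Q(x,y)-Q(x^0,y^0)=o_p(\sqrt{B_n})$. Condition
(\ref{MB}) is not needed.
\end{lemma}

\begin{proof}
Write the difference as $R_1+R_2+R_3$, where $R_1=Q(x^0,y)-Q(x^0,y^0)$ and
$R_2=Q(x,y^0)-Q(x^0,y^0)$.

Factoring differences of squares gives $R_1=u^\top M(a,b)^\circ u$, where
$a=\Phi_1^\top\xi'$ and $b=\Phi_1^\top(2y^0+\xi')$ are independent of
$\varepsilon$. By Lemma~\ref{ineq}(ii) and (\ref{rem2}), $[b]_4=O_p(1)$ and
$[a]_4=o_p(1)$. So (\ref{frob}) yields
\begin{equation}\label{small}
|M(a,b)|_F=o_p(\sqrt{B_n}).
\end{equation}
The diagonal $\{M(a,b)_{s,s+l}\}_s$ is the cyclic convolution of $w/n$ with
$\{a_tb_{t+l}\}_t$. By H\"older's inequality, for all $k$ and $l$,
\[
\Big|\sum_ta_tb_{t+l}e^{it\lambda_k}\Big|
\le\sum_j|\tilde a_j||\tilde b_{k-j}|\le n[a]_{4/3}[b]_4 .
\]
By Parseval's identity, each diagonal thus has Euclidean norm at most
$\sqrt{d_n}[a]_{4/3}[b]_4$. Passing to $M(a,b)^\circ$ centers the main diagonal
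and preserves this bound. With $r=p/2$, (\ref{rem2}) and (\ref{nu}) give
\[
\max_l\Big(\sum_s|M(a,b)^\circ_{s,s+l}|^r\Big)^{1/r}
\le n^{2/p-1/2}\sqrt{d_n}\,[a]_{4/3}[b]_4=O_p(\sqrt{B_n}).
\]
Hence the symmetric part of $M(a,b)^\circ/\sqrt{B_n}$ is $r$-tight, and
Lemma~\ref{clt}(i) shows that $R_1=o_p(\sqrt{B_n})$. Since
$v\in\cC_p(\varepsilon')$, exchanging the two series gives
$R_2=o_p(\sqrt{B_n})$.

The remaining term is
\begin{align}
R_3={}&2\langle c_{x^0,y^0},c_{\xi,\xi'}\rangle_w
+2\langle c_{\xi,y^0},c_{x^0,\xi'}\rangle_w
+2\langle c_{\xi,y^0}+c_{x^0,\xi'},c_{\xi,\xi'}\rangle_w\nonumber\\
&+|c_{\xi,\xi'}|_w^2-s_nn^{-2}(|x|^2-|x^0|^2)(|y|^2-|y^0|^2).\label{R3}
\end{align}
By independence, (\ref{pars}) and (\ref{rem1}),
\begin{equation}\label{cross}
\begin{split}
\E|c_{\xi,y^0}|_w^2+\E|c_{x^0,\xi'}|_w^2
&=s_nn^{-1}\E(|\xi|^2+|\xi'|^2)=o(\sqrt{B_n}),\\
\E|c_{\xi,\xi'}|_w^2&\le C\sum_j\epsilon_j^4=O(1).
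\end{split}
\end{equation}
So the second, third and fourth terms of (\ref{R3}) are $o_p(\sqrt{B_n})$. Each
factor in parentheses in the last term is $o_p(n^{3/4})$, so that term is
$o_p(B_n/\sqrt n)=o_p(\sqrt{B_n})$. For the first term, write
\[
\langle c_{x^0,y^0},c_{\xi,\xi'}\rangle_w
=n^{-1/2}\sum_j\tilde\xi_j\overline{\tilde\xi'_j}F_j,\qquad
F_j=\sum_hw_hc_{x^0,y^0}(h)e^{-ih\lambda_j}.
\]
We have $\E\{c_{x^0,y^0}(h)c_{x^0,y^0}(k)\}=n^{-1}\tr S^{h-k}=\mathbf 1(h=k)$,
so $\E|F_j|^2=d_n$. Also $\|\tilde\xi_j\tilde\xi'_j\|_2\le C\epsilon_j^2$ by
independence. The first term therefore has $L^1$ norm at most
$C\sqrt{d_n/n}\sum_j\epsilon_j^2=o(\sqrt{B_n})$.
\end{proof}

\begin{lemma}\label{matrix}
Let $v\in\cC_q(\varepsilon')$, $2\le q\le4$, be a white noise of unit variance,
and let $M=M(\Phi v)$, where $\Phi$ is any deterministic orthogonal circulant.
Under Assumption~\ref{weights},
\begin{enumerate}
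\item[(i)] $|M|_\op=O_p(B_n^{1/4})$;
\item[(ii)] $|M^\circ|_F^2/d_n\to_p1$;
\item[(iii)] $\max_{s,t}\|M^\circ_{st}\|_{q/2}\le CB_n^{2/q}/n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Split $\Phi v=b+b'$, where $b$ retains the Fourier coefficients of modulus
at most $B_n^{1/8}$. Both vectors are real, and $M\le2M(b)+2M(b')$ as quadratic
forms. Since $a^\top M(b)a=|c_{a,b}|_w^2$, the equality in (\ref{pars}) gives
$|M(b)|_\op\le CB_n^{1/4}$. Moreover,
\[
|M(b')|_\op\le\tr M(b')=s_n[b']_2^2\le s_nB_n^{-3/4}[v]_8^8,
\]
and $[v]_8=O_p(1)$ by Lemma~\ref{ineq}(ii).

(ii) Let $H(a)=|M(a)|_F/\sqrt{d_n}$ and
$\chi_n=\sum_j\pi_{jj}=s_n^2/(nd_n)\le1$. By (\ref{frob}), $H(\Phi v)=H(v)$, so
\[
|M^\circ|_F^2/d_n=H(v)^2-\chi_n(|v|^2/n)^2 .
\]
It suffices to show that $H(v)^2=1+\chi_n+o_p(1)$. Given $0<\delta<1$, use
Lemma~\ref{ineq}(i) to choose a bounded sequence $z$ of finite range with
$N_2(v-z)\le\delta$. By bilinearity, (\ref{frob}) and Lemma~\ref{ineq}(ii),
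\begin{equation}\label{Hvz}
\E|H(v)-H(z)|\le\E\{[v-z]_4([v]_4+[z]_4)\}\le C\delta .
\end{equation}
Let $\sigma_j=\sum_l\E(z_0z_l)e^{il\lambda_j}$. By (\ref{cov}) below,
$|\sigma_j-1|\le C\delta$. As $z$ is bounded and of finite range, we have,
uniformly in the frequencies,
$\E(\tilde z_j\tilde z_k)=\sigma_j\mathbf 1(j\equiv-k)+O(1/n)$, and the joint
cumulants of the $\tilde z_j$ of order $m\ge3$ are $O(n^{1-m/2})$. Thus their
joint moments of order at most eight differ by $O(n^{-1/2})$ from those of a
centered Gaussian vector with $G_{-j}=\overline{G_j}$ and
$\E(G_jG_k)=\sigma_j\mathbf 1(j\equiv-k)$. For this vector,
\[
\E|G_jG_k|^2=\sigma_j\sigma_k\{1+\mathbf 1(j\equiv k)+\mathbf 1(j\equiv-k)\}.
\]
Since $\sum_j\pi_{j,-j}\le2/n$, (\ref{frob}) gives
$|\E H(z)^2-1-\chi_n|\le C\delta+o(1)$. The variables $|G_jG_k|^2$ and
$|G_{j'}G_{k'}|^2$ are independent unless $j'$ or $k'$ belongs to
$\{\pm j,\pm k\}$. For given $j,k$, such pairs $(j',k')$ have $\pi$-mass at most
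$8/n$. So the variance of $H(z)^2$ tends to zero. Combine this with (\ref{Hvz})
and let $\delta\to0$.

(iii) Let $\iota_t$ be the coordinate vectors. Then $nM^\circ_{st}=v^\top Dv$
with
\[
D=\Phi^\top\Big\{\sum_hw_h\iota_{s-h}\iota_{t-h}^\top
-\mathbf 1(s=t)\frac{s_n}nI\Big\}\Phi .
\]
This matrix has trace zero, so $\E(v^\top Dv)=0$. Its operator norm is at most
$C$, and the sum of its singular values is at most $2s_n$. Hence
$|D|_F^2\le CB_n$, and along each diagonal the absolute values of the entries
are at most $C$ and have sum at most $2s_n$. It follows that
$\beta_{q/2}(D)\le CB_n^{2/q}$. Lemma~\ref{ineq}(iii) gives
$\|v^\top Dv\|_{q/2}\le C(B_n^{1/2}+B_n^{2/q})\le CB_n^{2/q}$.
\end{proof}

\begin{lemma}\label{clt}
Let $u\in\cC_p(\varepsilon)$, $2\le p\le4$, be a white noise of unit variance,
and let $r=p/2$. Let $M_n$ be $r$-tight symmetric matrices of trace zero.
\begin{enumerate}
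\item[(i)] If $|M_n|_F\to_p0$, then $u^\top M_nu\to_p0$.
\item[(ii)] If $p<4$, $|M_n|_F\to_p1$ and $|M_n|_\op\to_p0$, then
$u^\top M_nu\to_DN(0,2)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix $\eta>0$ and intersect the corresponding events $E_n$ with
$\{|M_n|_F\le2\}$. Given $0<\delta<1$, choose a bounded $z$ of finite range $m$
with $N_p(u-z)\le\delta$. Put
$V_n=z^\top M_nz-\E(z^\top M_nz\mid\mathcal G)$. Since
$\E(u^\top M_nu\mid\mathcal G)=0$, Lemma~\ref{ineq}(iii) applied to $u-z$ and
$u+z$ gives
\begin{equation}\label{approx}
\|(u^\top M_nu-V_n)\mathbf 1_{E_n}\|_r\le C_\eta\delta .
\end{equation}
The same inequality with $p=4$ shows that, for deterministic $M$,
\begin{equation}\label{varz}
\operatorname{var}(z^\top Mz)\le C_z|M|_F^2 .
\end{equation}
In case (i), (\ref{varz}) gives $V_n\to_p0$. Letting $\delta\to0$ and then
$\eta\to0$ in (\ref{approx}) proves (i).

In case (ii) it is likewise enough to prove that, for each real $\theta$,
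\begin{equation}\label{chf}
\limsup_n|\E e^{i\theta V_n}-e^{-\theta^2}|\le C|\theta|\delta .
\end{equation}
Write $M=M_n$. Since $r<2$, $r$-tightness gives, for each fixed $l$,
\begin{equation}\label{diag}
\sum_sM_{s,s+l}^2\le|M|_\op^{2-r}\sum_s|M_{s,s+l}|^r\to_p0 .
\end{equation}
Pass to a subsequence along which these countably many limits, and the two in
the hypothesis, hold almost surely. By conditioning on $\mathcal G$ and Fatou's
lemma, it suffices to prove (\ref{chf}) for deterministic matrices with the
same properties.

Fix $L>2m$. Delete from $\{1,\dots,n\}$ the indices in $2m$ consecutive residue
classes modulo $L$. By averaging, these classes can be chosen so that the
deleted rows carry at most the fraction $2m/L$ of $|M|_F^2$. The other indices
form runs of length less than $L$, and the restrictions $U_a$ of $z$ to these
runs are independent. Obtain $M'$ from $M$ by setting to zero the deleted rows
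and columns and the diagonal block of each run. By (\ref{diag}),
$|M-M'|_F^2\le4m/L+o(1)$. So (\ref{varz}) gives
\begin{equation}\label{block}
\Big\|V_n-\sum_{a\ne b}U_a^\top M_{ab}U_b\Big\|_2^2\le4C_zm/L+o(1),
\end{equation}
where $M_{ab}$ denotes a block of $M$.

Replace the $U_a$, one at a time, by independent centered Gaussian vectors with
the same covariances. At the $a$th step the form is $2U_a^\top Y_a$ plus terms
free of $U_a$, where $Y_a=\sum_{b\ne a}M_{ab}U_b$ and some of the $U_b$ are
already Gaussian. Put $\rho_a^2=\sum_b|M_{ab}|_F^2\le L|M|_\op^2$. The
Marcinkiewicz--Zygmund inequality gives $\E|Y_a|^3\le C_{z,L}\rho_a^3$. By a
third order Taylor expansion, the total change in the characteristic function
is at most
\[
C_{z,L}|\theta|^3\sum_a\rho_a^3\le C_{z,L}|\theta|^3|M|_\op|M|_F^2\to0 .
\]

The resulting Gaussian form has the law of
$g^\top\Sigma^{1/2}M'\Sigma^{1/2}g$. Here $g$ is standard normal in $\R^n$, and
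$\Sigma$ is block diagonal, with the covariances of the $U_a$ on the runs and
the identity elsewhere. By (\ref{cov}), $|\Sigma-I|_\op\le C\delta$. Both
$\Sigma^{1/2}M'\Sigma^{1/2}$ and $M$ have trace zero, so the $L^2$ distance
between this form and $g^\top Mg$ is
\[
\sqrt2\,|\Sigma^{1/2}M'\Sigma^{1/2}-M|_F\le C\delta+C\sqrt{m/L}+o(1).
\]
Diagonalizing $M$ and applying Lyapunov's theorem gives
$g^\top Mg\to_DN(0,2)$. Letting $L\to\infty$ here and in (\ref{block}) proves
(\ref{chf}).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{sharp}]
Put $\omega_h=w_h-s_n/n$. For any mutually independent iid sequences with mean
zero and unit variance, Lemma~\ref{replace} with $p=q=2$ and $\nu_n=0$ gives
$Q(x,y)=Q(u,v)+o_p(\sqrt{B_n})$. Further,
\[
Q(u,v)=\sum_{s\ne t}M(v)_{st}u_su_t+D_n,\qquad
D_n=\frac1n\sum_{s,t}\omega_{s-t}u_s^2v_t^2 .
\]
Given $v$, the first sum has second moment at most $2|M(v)|_F^2$, which is
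$O_p(B_n)$ by (\ref{frob}) and Lemma~\ref{ineq}(ii). By (\ref{TQ}), it suffices
to find laws for which $D_n/\sqrt{B_n}$ is not tight. That property is
unaffected by rescaling $u$ and $v$, so we need not normalize their variances.

By (\ref{nonflat}), $\sum_h\omega_h^2\ge cB_n$ for large $n$. Also
$\sum_h|\omega_h|\le CB_n$ and $|\omega_h|\le C$. Hence, for some $c_0>0$ and
all large $n$, at least $c_0B_n$ lags satisfy $|\omega_h|\ge c_0$. Since
(\ref{MB}) fails, there are $n_1<n_2<\cdots$ with
\[
\min(n_k,B_{n_k})\ge2^{k+2},\qquad n_k^{2/p-1}B_{n_k}^{2/q-1/2}\ge8^k .
\]
Let $\alpha_k=(2^{-k}n_k)^{1/p}$ and $\alpha'_k=(2^{-k}B_{n_k})^{1/q}$; their
squares are at least $2$. Give $|u_0|$ mass $1/n_k$ at $\alpha_k$ for each $k$,
and give $|v_0|$ mass $1/B_{n_k}$ at $\alpha'_k$. In both cases put the
remaining mass, which is at least $3/4$, at $1$, and attach a symmetric sign.
Then $\E|u_0|^p\le2$ and $\E|v_0|^q\le2$.

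Take independent copies $u',v'$, and put $U_s=u_s^2-u_s'^2$,
$V_t=v_t^2-v_t'^2$ and $D_n^*=n^{-1}\sum_{s,t}\omega_{s-t}U_sV_t$. As $D_n^*$ is
a signed sum of four copies of $D_n$, it is enough to show that
$D_n^*/\sqrt{B_n}$ is not tight. Let $n=n_k$ be large. Then
\[
P(|U_s|\ge\alpha_k^2/2)\ge\frac1{2n},\qquad
P(|V_t|\ge\alpha_k'^2/2)\ge\frac1{2B_n}.
\]
With probability at least $1-e^{-1/2}$ the first event occurs for some $s$.
Given $U$ and the first such $s$, with probability at least $1-e^{-c_0/2}$ the
second event occurs for some $t$ with $|\omega_{s-t}|\ge c_0$. For this pair,
\[
n^{-1}|\omega_{s-t}U_sV_t|\ge\frac{c_0}4\,4^{-k}n^{2/p-1}B_n^{2/q}
\ge\frac{c_0}4\,2^k\sqrt{B_n}.
\]
Given all the absolute values, the $U_s$ and $V_t$ carry independent symmetric
signs. Apply $\max(|a+b|,|b-a|)\ge|a|$ first to the sign of $V_t$ in
$\sum_{t'}\omega_{s-t'}V_{t'}$, and then to the sign of $U_s$ in $D_n^*$. This
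shows that $|D_n^*|\ge n^{-1}|\omega_{s-t}U_sV_t|$ with conditional probability
at least $1/4$. Thus $|D_{n_k}^*|/\sqrt{B_{n_k}}\ge c_02^{k-2}$ with probability
bounded away from zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{modified}]
The bounds (\ref{rem1}) and (\ref{rem2}) now hold with $x^0=u$ and $y^0=v$, by
the same derivation with $\mu_j=A_1(\lambda_j)/\hat A_1(\lambda_j)$. Let
$M^\flat$ be $M$ with its main diagonal set to zero, and let
\[
Q^\flat(a,b)=a^\top M(b)^\flat a
=|c_{a,b}|_w^2-n^{-1}\sum_{t,h}w_ha_t^2b_{t-h}^2 .
\]
Then $nT_n^\flat=n^2Q^\flat(x,y)/(|x|^2|y|^2)$.

Decompose $Q^\flat(x,y)-Q^\flat(u,v)$ as in Lemma~\ref{replace}. The first term
is $u^\top M(\xi',y+v)^\flat u$. Since $u$ is iid, its second moment given $v$
is at most $2|M(\xi',y+v)|_F^2$, which is $o_p(B_n)$ as in (\ref{small}). The
second term is handled by exchanging the series. The third is (\ref{R3}) with
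its last summand replaced by
\[
J_n=-n^{-1}\sum_{t,h}w_h(x_t^2-u_t^2)(y_{t-h}^2-v_{t-h}^2).
\]
The bounds for the other summands used only (\ref{rem1}) and remain valid. Let
$\rho=\E|\xi|^2+\E|\xi'|^2=o(\sqrt n)$. We have
$\E|x_t^2-u_t^2|\le2\|\xi_t\|_2+\|\xi_t\|_2^2$, and the same for $y$.
Independence and Young's convolution inequality give
\[
\E|J_n|\le Cn^{-1}(s_n\rho+\sqrt{d_n}\,\rho^{3/2}+\rho^2)=o(\sqrt{B_n}).
\]

It remains to apply Lemma~\ref{clt}(ii), with $p=2$, to
$M(v)^\flat/\sqrt{d_n}$. Let $\Delta$ be the main diagonal of $M(v)^\circ$, so
that $M(v)^\flat=M(v)^\circ-\operatorname{diag}(\Delta)$. By
Lemma~\ref{matrix}(i), $|M(v)^\flat|_\op=O_p(B_n^{1/4})$. For $s\ne t$, each
unordered pair $\{s-h,t-h\}$ arises from at most two lags $h$. As $v$ is iid,
$\E M(v)_{st}^2\le2d_n/n^2$, and so $\beta_1(M(v)^\flat)\le\sqrt{2d_n}$.

In view of Lemma~\ref{matrix}(ii), the last thing to check is
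$|\Delta|=o_p(\sqrt{B_n})$. With $\omega_h=w_h-s_n/n$, we have
$\Delta_s=n^{-1}\sum_t\omega_{s-t}(v_t^2-1)$ and $\sum_h\omega_h^2\le d_n$. By
truncation, write $v_t^2-1=V_t'+V_t''$, where both parts are centered functions
of $v_t$, $V_t'$ is bounded, and $\E|V_t''|\le\delta$. Computing variances for
the first part and using the triangle inequality for the second gives
$\E|\Delta|\le C_\delta\sqrt{d_n/n}+\delta\sqrt{d_n}$. Let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{fixed}]
Let $\gamma_{a,b}=c_{a,b}/\sqrt n$, regarded as a vector indexed by the lags.
Then $\hat T_n=\{1+o_p(1)\}|\gamma_{x,y}|_w^2$, and (\ref{pars}) reads
\begin{equation}\label{gam}
|\gamma_{a,b}|\le[a]_4[b]_4 .
\end{equation}
Neither (\ref{rem2}) nor Lemma~\ref{ineq}(ii) uses independence of the series.
They show that $\hat T_n=O_p(1)$ and
$|\gamma_{x,y}-\gamma_{u,\Phi v}|=o_p(1)$, where $\Phi=\Phi_1^\top\Phi_2$.

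The multiplier $\phi=\overline{A_1}A_2/|A_1A_2|$ of $\Phi$ has modulus one, is
continuous off $2\pi\Z$, and satisfies
$\phi(-\lambda)=\overline{\phi(\lambda)}$. Choose a trigonometric polynomial
$\psi(\lambda)=\sum_{|k|\le m}\psi_ke^{ik\lambda}$ with real coefficients and
$(2\pi)^{-1}\int_{-\pi}^\pi|\phi-\psi|^8<\delta^8$, and let
$\Psi=\sum_k\psi_kS^k$. By H\"older's inequality and the convergence of Riemann
sums, for large $n$ and all $b\in\R^n$,
\begin{equation}\label{poly}
[(\Phi-\Psi)b]_4\le\delta[b]_8 .
\end{equation}
Let $\rho(h)=\E(u_tv_{t-h})$. By Bessel's inequality
$\sum_h\rho(h)^2\le1$, so
$\rho(h)=(2\pi)^{-1}\int\sigma(\lambda)e^{ih\lambda}d\lambda$ for some
$\sigma\in L^2$. For fixed $h$, the ergodic theorem gives
\[
\gamma_{u,\Psi v}(h)\to_p\sum_k\psi_k\rho(h+k)
=\frac1{2\pi}\int_{-\pi}^\pi\psi\sigma e^{ih\lambda}d\lambda .
\]
Letting $\delta\to0$ and using (\ref{gam}) and (\ref{poly}), we obtain
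$\gamma_{x,y}(h)\to_p\rho^*(h):=(2\pi)^{-1}\int\phi\sigma e^{ih\lambda}d\lambda$.
Since $|\phi|=1$, $\sum_h\rho^*(h)^2=\Gamma(u,v)$. Retaining finitely many lags
in $|\gamma_{x,y}|_w^2$ proves (i).

For (ii), choose bounded sequences $z,z'\in\cC_2(\varepsilon)$ of finite range
with $N_2(u-z)+N_2(v-z')\le\delta<1$. By (\ref{gam}), (\ref{poly}) and
Lemma~\ref{ineq}(ii), $\E|\gamma_{u,\Phi v}-\gamma_{z,\Psi z'}|\le C\delta$ for
large $n$. The pair $(z,z')$ is bounded and finitely dependent. Hence
$\gamma_{z,\Psi z'}(h)$ has variance $O(1/n)$ uniformly in $h$, and has mean
zero for $|h|>h_0$, where $h_0$ does not depend on $n$. Therefore
\[
\E\sum_{|h|>h_0}w_h\gamma_{z,\Psi z'}(h)^2=O(B_n/n)\to0 .
\]
So the lags $|h|>h_0$ contribute arbitrarily little to $|\gamma_{x,y}|_w^2$ in
probability. Together with the convergence at fixed lags, this gives
$\hat T_n\to_p\Gamma(u,v)$. Since $s_n/n\to0$, (ii) follows.

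For $T_n^\flat$ the same argument applies with $\Phi=I$, once the deleted terms
are shown to be negligible. For every $\tau>0$ their total is at most
\[
\max_t\frac{\sum_hw_hy_{t-h}^2}{|y|^2}
\le\frac C{|y|^2}\Big\{s_n\tau^2+\sum_tv_t^2\mathbf 1(|v_t|>\tau)+|\xi'|^2\Big\}
\to_pC\,\E\{v_0^2\mathbf 1(|v_0|>\tau)\}.
\]
The limit tends to zero as $\tau\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
The second series now has spectral density $(1+\kappa_n^2)f_2$. Up to an
irrelevant factor, its prewhitened vector is $y+\kappa_nz$, where $y$ and $z$
are obtained by (\ref{white}) from $\sum_ja_{2j}v_{t-j}$ and
$\sum_ja_{2j}\zeta_{t-j}$. With $\gamma=\gamma_{x,z}$,
\begin{align*}
Q(x,y+\kappa_nz)={}&Q(x,y)+\sqrt{2d_n}\,|\gamma|_w^2
+2(2d_n)^{1/4}\langle c_{x,y},\gamma\rangle_w\\
&-s_nn^{-2}|x|^2\{2\kappa_n\langle y,z\rangle+\kappa_n^2|z|^2\}.
\end{align*}
By Theorems~\ref{main} and \ref{fixed}, $Q(x,y)/\sqrt{2d_n}\to_DN(0,1)$ and
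$|\gamma|_w^2\to_p\Gamma(u,\zeta)$. Since $|y+\kappa_nz|^2/n\to_p1$, it remains
to show that the last two terms are $o_p(\sqrt{B_n})$.

Given $\varepsilon$, the variable $\langle c_{x,y^0},\gamma\rangle_w$ is centered
with variance
\[
n^{-1}\Big|\sum_hw_h\gamma(h)S^{-h}x\Big|^2\le|M(x)|_\op|\gamma|_w^2 .
\]
By Lemma~\ref{matrix}(i) and (\ref{rem2}),
$|M(x)|_\op\le2|M(x^0)|_\op+2s_n|\xi|^2/n=o_p(\sqrt{B_n})$. Also
$|c_{x,\xi'}|_w=o_p(B_n^{1/4})$ by (\ref{cross}). So
$\langle c_{x,y},\gamma\rangle_w=o_p(B_n^{1/4})$, as required.

Finally, $\langle y^0,z\rangle=O_p(\sqrt n)$ by independence, and
$|\langle\xi',z\rangle|\le|\xi'||z|=o_p(n^{3/4})$. The last term is therefore
$O_p(B_n/n)\{(nB_n)^{1/4}+\sqrt{B_n}\}$, which is $o_p(\sqrt{B_n})$ because
$B_n=o(n)$.
\end{proof}

Two auxiliary lemmas remain. We say that $z$ has {\it range} $L\ge1$ if
$z=z^{(L)}$. For independent centered $Y_t$ we use three standard inequalities:
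\begin{enumerate}
\item $\|\sum Y_t\|_p^2\le C_p\sum\|Y_t\|_p^2$ for $p\ge2$
(Marcinkiewicz--Zygmund);
\item $\E|\sum Y_t|^r\le2\sum\E|Y_t|^r$ for $1\le r\le2$ [von Bahr and Esseen
(1965)];
\item $\E[\sum Y_t]_\alpha^2\le C_\alpha\sum\E[Y_t]_\alpha^2$ for random vectors
and $2\le\alpha<\infty$, which is the type 2 property of $L^\alpha$ [Ledoux and
Talagrand (1991, Chapter 9)].
\end{enumerate}

\begin{lemma}\label{ineq}
Let $2\le p\le4$, $r=p/2$ and $z,z'\in\cC_p(\varepsilon)$.
\begin{enumerate}
\item[(i)] The bounded sequences of finite range are dense in
$\cC_p(\varepsilon)$ for the norm $N_p$.
\item[(ii)] $\|\langle a,z\rangle\|_p\le CN_p(z)|a|$ for $a\in\R^n$, and
$\|[z]_\alpha\|_2\le C_\alpha N_2(z)$ for $2\le\alpha<\infty$.
\item[(iii)] For every random matrix $M$ independent of $\varepsilon$,
\[
\|z^\top Mz'-\E(z^\top Mz'\mid M)\|_r
\le CN_p(z)N_p(z')\big\{\big\||M|_F\big\|_r+\beta_r(M)\big\}.
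\]
\end{enumerate}
\end{lemma}

By (ii), if $u$ is a white noise of unit variance and $N_2(u-z)\le\delta\le1$,
then for every $n$,
\begin{equation}\label{cov}
|\operatorname{cov}(z)-I|_\op\le C\delta .
\end{equation}

\begin{proof}
(i) Let $\theta_m=\|z_0-z_0^{(m)}\|_p$. Conditional expectation is a
contraction, so $\theta_k\le2\theta_m$ for $k\ge m$. Summability then gives
$m\theta_m\to0$, and
\[
N_p(z-z^{(m)})=(m+1)\theta_m+\sum_{k>m}\theta_k\to0 .
\]
On sequences of range $m$, $N_p$ is at most $2m$ times the $L^p$ norm. So
$z^{(m)}$ is the limit of its centered truncations.

(ii) Put $z^{[0]}=z^{(1)}$ and $z^{[k]}=z^{(2^k)}-z^{(2^{k-1})}$ for $k\ge1$.
Then $z^{[k]}$ has range $2^k$ and $\|z_0^{[k]}\|_p\le\theta_{2^{k-1}}$ for
$k\ge1$. Using $\theta_k\le2\theta_m$ again,
\begin{equation}\label{dyadic}
z=\sum_{k\ge0}z^{[k]},\qquad\sum_{k\ge0}2^k\|z_0^{[k]}\|_p\le CN_p(z).
\end{equation}
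If $z$ has range $L$, its terms within each residue class modulo $2L+1$ are
independent. Apply inequalities 1 and 3 within each class, noting that
$[\iota_t]_\alpha=n^{-1/2}$. Summing over the classes by the Cauchy--Schwarz
inequality gives
\begin{equation}\label{lin}
\|\langle a,z\rangle\|_p\le C\sqrt L\,\|z_0\|_p|a|,\qquad
\|[z]_\alpha\|_2\le C_\alpha\sqrt L\,\|z_0\|_2 .
\end{equation}
Now (ii) follows from (\ref{dyadic}).

(iii) By (\ref{dyadic}) and bilinearity, it suffices to take $z,z'$ of ranges
$L,L'$ with $\|z_0\|_p=\|z_0'\|_p=1$, and to prove the bound with $LL'$ in place
of $N_p(z)N_p(z')$. After transposing $M$ if necessary, $L'\le L$. We first
argue conditionally on $M$.

Cut $\{1,\dots,n\}$ into consecutive blocks of length $2L$, the last possibly
shorter. Split $z^\top Mz'$ into nine sums according to the residues modulo $3$
of the row block and the column block, and fix one of these sums. If the two
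residues agree, regard each block with that residue as a group. Otherwise, pair
each row block with the adjacent column block to form a group; a group at
either end may be incomplete. Distinct groups are separated by a full block, so
they depend on disjoint sets of the $\varepsilon_t$. The sum therefore has the
form $\sum_{a,b}U_a^\top M_{ab}U_b'$, where $U_a$ and $U_a'$ are the
restrictions of $z$ and $z'$ to the row and column blocks of group $a$, and the
pairs $(U_a,U_a')$ are independent.

The terms with $a<b$ are centered and orthogonal, as are those with $a>b$. By
(\ref{lin}), the covariance matrices of $U_a$ and $U_b'$ have operator norms at
most $CL$ and $CL'$. Hence
\begin{equation}\label{far2}
\Big\|\sum_{a\ne b}U_a^\top M_{ab}U_b'\Big\|_2\le C\sqrt{LL'}\,|M|_F .
\end{equation}
For $a=b$, let $s$ and $t$ run over the row and column blocks of group $a$. By
H\"older's inequality, (\ref{lin}) and $r\le2$,
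\begin{align*}
\|U_a^\top M_{aa}U_a'\|_r&\le\sum_s\Big\|\sum_tM_{st}z_t'\Big\|_p
\le C\sqrt{L'}\sum_s\Big(\sum_t|M_{st}|^r\Big)^{1/r}\\
&\le C\sqrt{L'}\,L^{1-1/r}\Big(\sum_{s,t}|M_{st}|^r\Big)^{1/r}.
\end{align*}
These terms are independent and involve only entries with $|s-t|<4L$. By
inequality 2, their centered sum has $r$th absolute moment at most
\[
C(L')^{r/2}L^{r-1}\sum_{|l|<4L}\sum_{s=1}^n|M_{s,s+l}|^r .
\]
The expectation of this over $M$ is at most $C(L')^{r/2}L^r\beta_r(M)^r$.
Together with (\ref{far2}), this proves (iii).
\end{proof}

The last lemma is Lemma 3 of Robinson (1995) in the form needed at all Fourier
frequencies, as used by Shao (2009). We include the short proof.

\begin{lemma}\label{bartlett}
If $u$ is a white noise of unit variance and Assumption~\ref{memory} holds,
then $\E|\tilde X_{1j}/A_1(\lambda_j)-\tilde u_j|^2\le C/|j|$ for
$0<|j|\le n/2$. The same holds for the second series.
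\end{lemma}

\begin{proof}
By conjugation we may take $j>0$. Let $\Delta$ be the distance from $\lambda$
to $\lambda_j$ on the circle. The spectral representation of $u$ shows that the
expectation equals
\[
\int_{-\pi}^\pi\Big|\frac{A_1(\lambda)}{A_1(\lambda_j)}-1\Big|^2
\frac{|\sum_{t=1}^ne^{it(\lambda_j-\lambda)}|^2}{2\pi n}\,d\lambda
\le\frac Cn\int_{-\pi}^\pi\Big|\frac{A_1(\lambda)}{A_1(\lambda_j)}-1\Big|^2
\frac{d\lambda}{\Delta^2}.
\]
On the arc $\Delta\le\lambda_j/2$, the derivative bound gives
$|A_1(\lambda)/A_1(\lambda_j)-1|\le C\Delta/\lambda_j$, so this arc contributes
at most $C/(n\lambda_j)$. Elsewhere $\Delta\ge(|\lambda|+\lambda_j)/5$, and the
contribution is at most
\[
\frac Cn\int_0^\infty
\frac{1+(\lambda/\lambda_j)^{-2d_{10}}}{(\lambda+\lambda_j)^2}\,d\lambda
\le\frac C{n\lambda_j},
\]
because $|2d_{10}|<1$. Since $n\lambda_j=2\pi j$, the lemma is proved.
\end{proof}

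\end{document}
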